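# A short proof of localisation for the catalytic branching random walk, up to the sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Particles perform simple random walks on $\mathbb Z^d$ and split in two at rate $\lambda_0$ at the origin and at rate $\lambda>0$ elsewhere. Mailler and Schapira proved that if $\lambda_0>2d-1+2d\lambda$, the empirical distribution of the particles converges almost surely to a deterministic probability measure. We give an elementary proof of about two pages, using only Dynkin's formula and martingale convergence. The proof covers the whole range of parameters they conjectured and gives an exponential rate of convergence.

## 1. Introduction

Fix $d\ge1$ and $\lambda_0>\lambda>0$. Start with one particle at the origin of $\mathbb Z^d$. Independently of the others, each particle jumps at rate $1$ to a uniformly chosen neighbour. When at $x$, it also gives birth to a new particle at $x$ at rate
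$$\lambda_x=\lambda+\beta\mathbf 1_{\{x=0\}},\qquad\text{where }\beta=\lambda_0-\lambda .$$
Let $\Pi_t(x)$ be the number of particles at $x$ at time $t$, and let $N_t=\sum_x\Pi_t(x)$. Let $P$ be the transition matrix of simple random walk, and $\gamma_d$ the probability that this walk never returns to its starting point. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $\ell^2(\mathbb Z^d)$.

### Previous results

The main theorem of Mailler and Schapira [MS, Theorem 1.1] is the following.

> If $\lambda_0>2d-1+2d\lambda$, then almost surely $\Pi_t/N_t$ converges weakly to a deterministic probability measure on $\mathbb Z^d$.

They show that this conclusion fails when $\beta\le\gamma_d$, and conjecture that it holds whenever $\beta>\gamma_d$. Their proof first shows that a positive fraction of the particles stays at the origin. It then represents the process as a measure-valued Pólya urn and adapts a stochastic approximation theorem of Mailler and Villemonais [MV]. The hypotheses of that theorem are checked using the quasi-stationarity criteria of Champagnat and Villemonais [CV]. I know of no other proof for this model.

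For $\lambda=0$, the threshold $\gamma_d$ goes back to Albeverio, Bogachev and Yarovaya [ABY], and almost sure limit theorems were proved by Bulinskaya [B].

There are also general strong laws for branching Markov processes, due among others to Asmussen and Hering [AH], Chen and Shiozawa [CS], Engländer, Harris and Kyprianou [EHK], Chen, Ren and Yang [CRY], Bansaye, Berah and Cloez [BBC], and André and Duchamps [AD]. Their methods suggest a second route, which should also reach the threshold $\gamma_d$. Written out in full, it would require:

1. quantitative asymptotics for the mean semigroup;
2. almost sure convergence along a lattice of times;
3. an extension to all real times;
4. control of the total population, although the constant function $1$ is not dominated by the principal eigenfunction;
5. a proof that the martingale limit is positive with probability one.

### The result

**Theorem.** *Assume $\lambda>0$ and $\beta=\lambda_0-\lambda>\gamma_d$. There is a unique $r>0$ for which the probability measure*
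$$\nu(x)=\sum_{n\ge0}\frac{r}{(1+r)^{n+1}}\,P^n(0,x)$$
*satisfies $\beta\nu(0)=r$. Almost surely, as $t\to\infty$,*
$$\Big\|\frac{\Pi_t}{N_t}-\nu\Big\|=O(e^{-rt/2}),$$
*with a random implied constant. In particular, almost surely $\Pi_t/N_t\to\nu$ in total variation, and hence weakly. Moreover, $e^{-(\lambda+r)t}N_t$ converges almost surely to a limit in $(0,\infty)$.*

If $\lambda_0>2d-1+2d\lambda$, then $\beta>(2d-1)(1+\lambda)>1\ge\gamma_d$. So the theorem contains [MS, Theorem 1.1] and proves the conjectured extension. It also gives the convergence of $e^{-(\lambda+\beta\nu(0))t}\Pi_t$, which is left open in [MS].

The main new ingredient is a short drift inequality for $\|\Pi_t-N_t\nu\|^2$ (Step 4 below). It replaces the urn machinery of [MS] and makes items 1–4 above unnecessary. Item 5 follows from the convexity of $z\mapsto1/z$ (Step 5). No result of the papers cited above is used.

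## 2. Proof

We show that $\|\Pi_t-N_t\nu\|$ grows at exponential rate at most $\lambda+r/2$, while $N_t$ grows at rate at least $\lambda+r$. The letter $C$ denotes finite deterministic constants.

Put $\Delta=P-I$. Since $P$ is symmetric and stochastic, $\Delta$ is symmetric on $\ell^2$ and $\langle f,\Delta f\rangle\le0$. For $f\in\ell^1$ put $N(f)=\sum_xf(x)$, and note that $N(\Delta f)=0$.

### Step 1. The measure $\nu$

The equation $\beta\nu(0)=r$ reads
$$\sum_{n\ge0}(1+r)^{-n-1}P^n(0,0)=1/\beta .$$
As $r$ runs over $(0,\infty)$, the left side decreases strictly and continuously from $\sum_nP^n(0,0)=1/\gamma_d\in(1,\infty]$ to $0$. Since $\beta>\gamma_d$, there is exactly one solution.

The series defining $\nu$ gives $(1+r)\nu=r\delta_0+P\nu$. Thus
$$\Delta\nu=r(\nu-\delta_0),\qquad \beta\nu(0)=r. \tag{1}$$
Put $\rho=\lambda+r$, and define the symmetric operator
$$Af=\Delta f+\lambda f+\beta f(0)\delta_0 .$$
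By (1), $A\nu=\rho\nu$.

### Step 2. First moments

The process $(\Pi_t)$ is a Markov chain on finite particle configurations $\pi$. Let $L$ be its generator. A transition adds to $\pi$ either $\xi=\delta_x$, at rate $\lambda_x\pi(x)$, or $\xi=\delta_y-\delta_x$, at rate $\pi(x)P(x,y)$. Hence
$$\sum_\xi \operatorname{rate}(\xi)\le(1+\lambda_0)N(\pi),\qquad \sum_\xi\operatorname{rate}(\xi)\,\xi=A\pi. \tag{2}$$

If $|F|\le CN^2$ and $a\in\mathbb R$, Dynkin's formula says that
$$M_t=e^{-at}F(\Pi_t)-\int_0^te^{-as}(LF-aF)(\Pi_s)\,ds\quad\text{is a martingale.} \tag{3}$$
To justify this, note that $|LF|\le CN^3$. Also, $N_t$ is nondecreasing and has all moments, being dominated by a Yule process of rate $\lambda_0$. So one may stop at the $n$-th transition and let $n\to\infty$ by dominated convergence.

Take $F(\pi)=\langle\pi,\nu\rangle$. Then $LF(\pi)=\langle A\pi,\nu\rangle=\rho F(\pi)$. So, from any initial configuration,
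$$W_t=e^{-\rho t}\langle\Pi_t,\nu\rangle$$
is a nonnegative martingale. Let $W<\infty$ be its almost sure limit.

For our process, started from $\delta_0$, this gives $\nu(0)\,\mathbb E\Pi_t(0)\le\mathbb E\langle\Pi_t,\nu\rangle=\nu(0)e^{\rho t}$. Since $LN(\pi)=\lambda N(\pi)+\beta\pi(0)$, formula (3) with $F=N$ and $a=\lambda$ yields
$$\mathbb EN_t=e^{\lambda t}+\beta\int_0^te^{\lambda(t-s)}\,\mathbb E\Pi_s(0)\,ds\le Ce^{\rho t}. \tag{4}$$

### Step 3. A growth bound

**Lemma.** *Let $T$ be a bounded linear map from $\ell^1$ to $\mathbb R$ or to $\ell^2$, and let $a>\rho$. Suppose that*
$$2\langle T\pi,TA\pi\rangle\le a\|T\pi\|^2\quad\text{for every configuration }\pi .$$
*Then $e^{-at}\|T\Pi_t\|^2$ is bounded in $t\ge0$, both in expectation and almost surely.*

*Proof.* Let $F(\pi)=\|T\pi\|^2$. For each transition $\xi$ we have $\|T\xi\|\le C$ and
$$F(\pi+\xi)-F(\pi)=2\langle T\pi,T\xi\rangle+\|T\xi\|^2 .$$
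So (2) and the hypothesis give $LF\le aF+CN$. With $M_t$ as in (3),
$$0\le e^{-at}F(\Pi_t)\le M_t+J,\qquad\text{where } J=C\int_0^\infty e^{-as}N_s\,ds .$$
By (4) and $a>\rho$, we have $\mathbb EJ<\infty$. Taking expectations proves the first claim. The càdlàg martingale $M$ is bounded below by the integrable variable $-J$. Almost surely it therefore converges, and so is bounded. This proves the second claim. ∎

### Step 4. The error grows at rate at most $\lambda+r/2$

Take $T\pi=\pi-N(\pi)\nu$. Given $\pi$, put
$$g=T\pi,\qquad h=\pi-\frac{\pi(0)}{\nu(0)}\,\nu .$$
Then $h(0)=0$, and $g=h+c\nu$ for some real $c$. Using $N(A\pi)=\lambda N(\pi)+\beta\pi(0)$ and then (1),
$$TA\pi=\lambda g+\Delta\pi+\beta\pi(0)(\delta_0-\nu)=\lambda g+\Delta h .$$
Since $h(0)=0$, (1) also gives $\langle\Delta\nu,h\rangle=r\langle\nu,h\rangle$. Therefore
$$\langle g,\Delta h\rangle=\langle h,\Delta h\rangle+c\langle\Delta\nu,h\rangle\le r\langle c\nu,h\rangle\le\frac r2\|h+c\nu\|^2=\frac r2\|g\|^2 .$$
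So the Lemma applies with $a=2\lambda+r>\rho$. Almost surely,
$$\|\Pi_t-N_t\nu\|=O\big(e^{(\lambda+r/2)t}\big). \tag{5}$$

### Step 5. $W>0$ almost surely

Let $u(x)$ be the probability that $W>0$ when the process starts from one particle at $x$. The Lemma with $T\pi=\langle\pi,\nu\rangle$ and $a=2\rho$ shows that $(W_t)$ is bounded in $L^2$ for the process started at the origin. Hence $\mathbb EW=\nu(0)>0$, and $u(0)>0$.

Condition on the first transition. If it is a birth, then $W>0$ exactly when at least one of the two resulting independent families has a positive limit. Thus $(1+\lambda_x)u=Pu+\lambda_x(2u-u^2)$ at each site $x$, that is,
$$u-Pu=\lambda_x\,u(1-u). \tag{6}$$
In particular $u\ge Pu$. Iterating and using the symmetry of $P$,
$$u(x)\ge P^nu(x)\ge P^n(0,x)\,u(0)\qquad\text{for all }n\text{ and }x. \tag{7}$$

By irreducibility, $u>0$ everywhere, so we can define $v=1/u-1\ge0$. Convexity of $z\mapsto1/z$ gives $v(y)-v(x)\ge(u(x)-u(y))/u(x)^2$. Averaging over the neighbours $y$ of $x$ and using (6),
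$$Pv-v\ge\frac{u-Pu}{u^2}=\lambda_xv\ge\lambda v .$$
Iterating $Pv\ge(1+\lambda)v$ and then using (7), we get for every $n$
$$(1+\lambda)^nv(0)\le P^nv(0)\le\sum_{x\in\{-n,\dots,n\}^d}\frac{P^n(0,x)}{u(x)}\le\frac{(2n+1)^d}{u(0)} .$$
Since $\lambda>0$, this forces $v(0)=0$. Hence $u(0)=1$.

### Step 6. Conclusion

Since $\nu\le1$, we have $N_t\ge\langle\Pi_t,\nu\rangle=e^{\rho t}W_t$, and $W_t\to W>0$ almost surely. Dividing (5) by $N_t$ gives, almost surely,
$$\Big\|\frac{\Pi_t}{N_t}-\nu\Big\|=O\big(e^{(\lambda+r/2-\rho)t}\big)=O(e^{-rt/2}).$$
In particular, the probability measures $\Pi_t/N_t$ converge pointwise to the probability measure $\nu$. By Scheffé's lemma they converge in total variation. Finally,
$$e^{-\rho t}N_t=\frac{W_t}{\langle\Pi_t/N_t,\nu\rangle}\longrightarrow\frac{W}{\|\nu\|^2}\in(0,\infty).$$
This proves the theorem. ∎

## 3. Sources of the ideas

The equation for $r$ is the familiar eigenvalue equation for a single catalyst [ABY], and (1) is equivalent to the balance equations of [MS]. The martingale $W_t$ and its $L^2$ bound are classical in the theory of branching processes. The proof of the Lemma is a continuous-time form of the almost-supermartingale argument of Robbins and Siegmund [RS].

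In Step 4, passing to a function that vanishes at the origin is the device behind eigenvalue interlacing for rank-one perturbations. Here it is applied directly to $\Pi_t-N_t\nu$, so that one estimate compares all the local counts with the total population.

Equation (6) is a stationary Fisher–KPP equation. That a nonzero solution with values in $[0,1]$ must equal $1$ is a lattice analogue of the hair-trigger effect of Aronson and Weinberger [AW]. Step 5 proves directly the case we need.
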